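\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Main Result 1}
\newtheorem*{thmB}{Main Result 2}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\widetilde{\mathbb H}}
\newcommand{\VV}{\mathbb V}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Fl}{\mathfrak F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
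\newcommand{\bd}{\mathbf d}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\LL}{\mathsf L}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\tr}{\mathrm{tr}}

\title[Affine quantum Schur algebras for all parahoric subgroups]
{K-theoretic construction of affine quantum Schur algebras of type C for all parahoric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize the three-parameter affine quantum Schur algebra of type C attached to an arbitrary family of parahoric subgroups as a convolution algebra in equivariant K-theory. Luo, Xu and Yang did this for subgroups coming from the finite Weyl group. For the remaining ones we use quotient stacks for a symplectic gauge group, and K-classes subject to a degree bound. The isomorphism is integral and needs no localization. It covers the Schur algebra of type $\jmath\jmath$, and so gives a K-theoretic realization of the affine iquantum group of that type.
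\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Kazhdan--Lusztig and Ginzburg identified the affine Hecke algebra with the equivariant K-group of the Steinberg variety \cite{KL,CG}. Ginzburg and Vasserot \cite{GV} passed to partial flags and obtained the affine quantum Schur algebras of type A. For unequal parameters, Kato \cite{Ka} replaced the Lie algebra of $\Sp_{2d}$ by an exotic representation and obtained the three-parameter affine Hecke algebra $\HH$ of type $\widetilde C_d$.

Every proper subset $J$ of the affine Dynkin diagram $\{0,\dots,d\}$, that is, every standard parahoric subgroup, defines a permutation module $\bx_J\HH$. Affine quantum Schur algebras are endomorphism algebras of sums of these modules. Type C has four principal families of them, labelled $\jmath\jmath$, $\jmath\imath$, $\imath\jmath$ and $\imath\imath$ \cite{FLLLW,FLLLWW,LY}. The family $\jmath\jmath$ allows all $J$, and the other three are idempotent truncations of it.

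K-theoretic constructions for the families $\imath\imath$ and $\imath\jmath$ with one parameter appear in \cite{SW,LSX,LXY1}. The strongest result known to us is the three-parameter theorem of Luo, Xu and Yang \cite{LXY2}. It identifies the Schur algebra with the K-group of a generalized exotic Steinberg variety, provided that \emph{no $J$ contains the affine node $0$}. Related constructions with fixed loci in quiver varieties are given in \cite{Li,Na}.

The restriction cannot be removed by choosing other flag varieties. If $J$ contains both $0$ and $d$, the linear part of $W_J$ has two factors of type C and is not parabolic in the finite Weyl group $W$. For example, let $d\ge2$ and $J=\{0,2,3,\dots,d\}$. Then $\bx_J\HH$ has rank $d$ over the Bernstein subalgebra, whereas a flag variety of $\Sp_{2d}$ has either one or at least $2d$ torus fixed points. The purpose of this paper is to treat all $J$.

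\subsection{Main results}
\subsubsection{Schur algebras for all parahoric subgroups}
Let $G=\Sp(V)$ with $\dim V=2d$, let $\VV=V\oplus V\oplus\wedge^2V$ be Kato's representation, and let $\A=\Z[q_0^{\pm1},q_1^{\pm1},q^{\pm1}]$. Proper subsets $J$ correspond to \emph{types} $\bv=(\lambda;a,b)$, where $W_J\simeq W(C_a)\times S_\lambda\times W(C_b)$ and the first factor contains $s_0$.

Let $U$ be a symplectic space of dimension $2a$. For $\lambda=\emptyset$ we put
\[
Y_\bv=\{(\psi,u)\in\Hom(V,U)\oplus U\mid\psi\psi^t=0\},\qquad \mu(\psi,u)=(0,\psi^tu,\psi^t\psi)\in\VV .
\]
For general $\lambda$ we induce this from a Levi subgroup. Let $\bZ_{\bv\bw}=Y_\bv\times_\VV Y_\bw$. We define
\[
\bK_{\bv\bw}\subseteq K^{G\times(\C^\times)^3\times\Sp(U_\bv)\times\Sp(U_\bw)}(\bZ_{\bv\bw})
\]
by a \emph{window} condition: the character of the class has degree at most $a+b-1$ in each torus coordinate of $\Sp(U_\bv)$, and likewise for $\bw$.

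\begin{thmA}[Theorem~\ref{main}]
For every finite family $\Lambda$ of types, convolution makes $\bigoplus_{\bv,\bw\in\Lambda}\bK_{\bv\bw}$ a unital $\A$-algebra, and
\[
\bigoplus_{\bv,\bw\in\Lambda}\bK_{\bv\bw}\simeq\End_{\HH}\Big(\bigoplus_{\bv\in\Lambda}\bx_{J(\bv)}\HH\Big).
\]
\end{thmA}

If $a=0$ for all types in $\Lambda$, then the window condition is empty, $\bZ_{\bv\bw}$ is the variety of \cite{LXY2}, and the product is the usual convolution. We then recover the main theorem of that paper.

\subsubsection{Affine iquantum groups}
Combining Main Result 1 with the Schur duality of \cite{FLLLWW} gives the following.

\begin{thmB}[Corollary~\ref{iq}]
The three-parameter Schur algebra of type $\jmath\jmath$ is a convolution algebra as above. For $r\ge d$, the affine iquantum group $\mathbb U^{\jmath\jmath}(\widehat{\mathfrak{sl}}_{2r+2})$ surjects onto it over $\mathbb Q(q_0,q_1,q)$.
\end{thmB}

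\subsubsection{Methods}
From \cite{LXY1,LXY2} we take the plan of identifying the Hecke modules first and the homomorphisms afterwards. The second step needs a different argument here, because for $a>0$ the stacks are neither smooth nor proper over $\VV$.

Our window is that of \v Spenko and Van den Bergh \cite{SVdB}; see also \cite{HLS}. The product is a version for stacks of the critical convolution of Varagnolo and Vasserot \cite{VV}, and Lemma~\ref{supp} is in the spirit of the support lemma of P\u adurariu and Toda \cite{PT}. The operators in \S\ref{ss:key} are modelled on the weight functions of the Bethe ansatz and on K-theoretic stable envelopes \cite{AO}. The link between symplectic gauge groups and open spin chains is known in physics \cite{KZ}.

\subsection{Organization}
Section~\ref{s:pre} introduces the algebras and the stacks, and shows that K-classes are determined by their characters. Section~\ref{s:conv} constructs the convolution product. Section~\ref{s:schur} proves Main Result 1, and Section~\ref{s:iq} deduces Main Result 2. Appendix~\ref{app} lists the facts on matrix factorizations that we use.

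\section{Preliminaries}\label{s:pre}

We put $q_2=q^2$. For a group $H$ we write $\breve H=H\times(\C^\times)^3$, where the three extra factors have characters $q_0,q_1,q$. For a representation $N$ of a torus, $\eu(N)=\prod_\chi(1-\chi^{-1})$, the product running over its weights. We abbreviate $(1-cz^\pm)=(1-cz)(1-cz^{-1})$.

\subsection{Affine Hecke and Schur algebras}\label{ss:hecke}
The $\A$-algebra $\HH=\HH_d$ is generated by $T_0,\dots,T_d$, subject to the braid relations of type $\widetilde C_d$ and
\[
(T_i+1)(T_i+q_{s_i})=0,\qquad q_{s_0}=q_0q_1^{-1},\quad q_{s_i}=-q_2\ \ (0<i<d),\quad q_{s_d}=q_0q_1 .
\]
The Bernstein generators $X_j=e^{\epsilon_j}$ of \cite{Ka,LXY2} are given by
\[
T_0'=(T_1\cdots T_{d-1})^{-1}T_0(T_1\cdots T_{d-1}),\qquad X_d^{-1}=q_0^{-1}T_0'T_d,\qquad X_{i+1}=q_2^{-1}T_iX_iT_i .
\]
The $X_j^{\pm1}$ and the $T_i$ with $i\ne0,n$ generate a subalgebra $\HH^A_n\otimes\HH_{d-n}$, where $\HH_n^A$ is the affine Hecke algebra of $\GL_n$. For $n<d$, the affine generator of the second factor is $(T_1\cdots T_n)^{-1}T_0(T_1\cdots T_n)$.

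For $J\subsetneq\{0,\dots,d\}$ let $\bx_J=\sum_{w\in W_J}q_w^{-1}T_w$, with $q_w$ multiplicative along reduced words. Then $\bx_J\HH\simeq\HH/\sum_{i\in J}(T_i+1)\HH$. If $J=I\sqcup\{j\}$, we call the map $\bx_I\HH\to\bx_J\HH$, $\bx_I\mapsto\bx_J$, a \emph{merge}, and the inclusion $\bx_J\HH\to\bx_I\HH$ a \emph{split}.

\begin{lem}\label{gen}
{\rm(1)} Every homomorphism $\bx_{J'}\HH\to\bx_J\HH$ is an $\A$-linear combination of composites of merges, splits and identity maps.

{\rm(2)} The module $\bx_J\HH$ is torsion-free of rank $|W|/|W_J|$ over $\A[X_1^{\pm1},\dots,X_d^{\pm1}]$.
\end{lem}
\begin{proof}
(1) Evaluation at $\bx_{J'}$ identifies the homomorphisms with $\bx_J\HH\cap\HH\bx_{J'}$. This has the basis $\bx_p=\sum_{w\in p}q_w^{-1}T_w$, indexed by the double cosets $p$. By Williamson \cite[Proposition 1.3.4]{Wi}, in the form given in \cite[\S1.1]{EK}, there is a chain of proper subsets
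\[
J=I_0\subseteq K_1\supseteq I_1\subseteq\dots\subseteq K_l\supseteq I_l=J'
\]
such that the longest element of $p$ is $\bar p=w_{K_1}(w_{I_1}^{-1}w_{K_2})\cdots(w_{I_{l-1}}^{-1}w_{K_l})$ and the lengths add. Here $w_K$ is the longest element of $W_K$. The corresponding composite sends $\bx_{J'}$ to a unit multiple of $T_{\bar p}$ plus shorter terms. The claim follows by induction on the length of $\bar p$.

(2) The module is torsion-free since $\HH$ is. After localizing $\A$ at the point $(q_0,q_1,q)=(1,-1,1)$, the element $\bx_J$ is a unit multiple of an idempotent. So the rank can be computed at that point, where $\HH$ is the group algebra.
\end{proof}

A \emph{type} of rank $d$ is a triple $\bv=(\lambda;a,b)$, where $\lambda=(\lambda_1,\dots,\lambda_r)$ has positive parts, $a,b\ge0$, and $|\lambda|+a+b=d$. We put
\[
J(\bv)=\{0,\dots,d\}\setminus\{a,\ a+\lambda_1,\ \dots,\ a+|\lambda|\}.
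\]
This is a bijection from types to proper subsets. We write $(a,b)$ for $(\emptyset;a,b)$, and $\bd$ for the type $((1^d);0,0)$, which has $J(\bd)=\emptyset$.

Let $n=|\lambda|$. Let $\sigma_{a,n}=(T_a\cdots T_{a+n-1})\cdots(T_1\cdots T_n)$ be the braid that exchanges a block of $a$ letters with the next $n$ letters. Then
\begin{equation}\label{braid}
\sigma_{a,n}^{-1}\,\bx_{J(\bv)}\,\sigma_{a,n}=\bx_\lambda\otimes\bx_{J(a,b)}\in\HH^A_n\otimes\HH_{a+b},
\end{equation}
where $\bx_\lambda$ is the symmetrizer of the Young subgroup $S_\lambda$. Thus left multiplication by $\sigma_{a,n}^{-1}$ identifies $\bx_{J(\bv)}\HH$ with the module induced from $\bx_\lambda\HH^A_n\otimes\bx_{J(a,b)}\HH_{a+b}$.

\subsection{The exotic representation}
Let $e_{\pm1},\dots,e_{\pm d}$ be a symplectic basis of $V$, with weights $x_j^{\pm1}$ for the maximal torus $T$. Let $B$ be the Borel subgroup stabilizing each $\langle e_1,\dots,e_j\rangle$. Put $R=R(\breve T)=\A[x_1^{\pm1},\dots,x_d^{\pm1}]$ and $\mathbb F=\mathrm{Frac}\,R$. Let
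\[
\VV=\VV(V)=q_0^{-1}V\oplus q_1^{-1}V\oplus q^{-2}{\wedge^2}V,
\]
and let $\VV^\pm$ be the sums of its positive and negative weight spaces. We identify $\wedge^2V$ with the self-adjoint endomorphisms of $V$.

Let $F=G\times^B\VV^+$ and $\bZ=F\times_\VV F$. Let $\mathbf T_{s_i}$ be the component of $\bZ$ attached to $s_i$. Put $c_i=1-q_2x_{i+1}/x_i$ for $i<d$, and $c_d=(1-q_0/x_d)(1-q_1/x_d)$. Kato's isomorphism $\HH\simeq K^{\breve G}(\bZ)$ is
\begin{equation}\label{kato}
X_j\mapsto x_j^{-1},\qquad T_i\mapsto[\mathcal O_{\mathbf T_{s_i}}]-c_i-q_{s_i}\quad(1\le i\le d),
\end{equation}
where elements of $R$ denote classes on the diagonal. See \cite[Theorem 2.8]{Ka}, and \cite{LXY2} for the integral form.

\subsection{Generalized exotic Steinberg stacks}
For a symplectic space $U$ of dimension $2a$, put
\[
E_a(V)=q^{-1}\Hom(V,U)\oplus qq_1^{-1}U,\qquad\mu(\psi,u)=(0,\psi^tu,\psi^t\psi)\in\VV,
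\]
where $\psi^t$ is the adjoint of $\psi$. Let $Y_a(V)\subseteq E_a(V)$ be defined by $\psi\psi^t=0$. Up to sign, $\psi\psi^t$ is the element $\sum_{j>0}\psi(e_j)\wedge\psi(e_{-j})$ of $\wedge^2U$.

Let $\bv=(\lambda;a,b)$ and $n=|\lambda|$. Let $\Fl_\lambda=G/P_\lambda$ be the variety of isotropic flags with steps $\lambda$, and put $\bar V=\langle e_{\pm j}\mid j>n\rangle$. Let $\VV_\lambda^+$ be the part of $\VV$ of positive weight for a dominant cocharacter defining $P_\lambda$. Then $\VV_\lambda=\VV^+_\lambda\oplus\VV(\bar V)$ is $P_\lambda$-stable, with quotient map $y\mapsto\bar y\in\VV(\bar V)$. Define
\[
E_\bv=G\times^{P_\lambda}\{(y,\psi,u)\in\VV_\lambda\times E_a(\bar V)\mid\bar y=\mu(\psi,u)\}.
\]
This is a smooth variety with zero section $\Fl_\lambda$. It has a map $\mu\colon E_\bv\to\VV$ given by $[g,y,\psi,u]\mapsto gy$. Put
\[
Y_\bv=\{\psi\psi^t=0\}\subseteq E_\bv,\qquad Y_\bv^\pm=Y_\bv\cap\mu^{-1}(\VV^\pm),\qquad\bZ_{\bv\bw}=Y_\bv\times_\VV Y_\bw .
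\]
We write $K(\bZ_{\bv\bw})$ for the K-group equivariant under $\breve G\times\Sp(U_\bv)\times\Sp(U_\bw)$.

The \emph{character} of a class is obtained by pushing it forward to $E_\bv\times E_\bw$ and restricting to the $T$-fixed points of the zero section. It is a family of Laurent polynomials over $R$ in the torus coordinates $z_1,\dots,z_a$ of $\Sp(U_\bv)$ and those of $\Sp(U_\bw)$. We say that it lies in the \emph{window} if all exponents of the $z_i$ have absolute value at most $a+b-1$, and likewise for $\bw$. Let $\bK_{\bv\bw}\subseteq K(\bZ_{\bv\bw})$ be the subgroup of classes whose characters lie in the window.

We have $K(\bZ_{\bv\bd})=K^{\breve T\times\Sp(U)}(Y^+_\bv)$. When $\bK_{\bv\bd}$ is viewed in this way, with characters taken in $E_\bv$, we denote it by $\M_\bv$. A character $f\in\M_\bv$ corresponds to the character $\eu(\VV^+)f$ at the base point of $F$.

\subsection{Characters determine classes}
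\begin{lem}\label{peel}
Let $L=\langle e_1,\dots,e_k\rangle$ and $V=L\oplus\bar V\oplus L^*$. Consider the points of $Y_a(V)$ with $\mu\in\VV_{(k)}$ and $\mathrm{rank}\,\psi|_L=j$. The maps $\psi|_L$ form one orbit of $\GL(L)\times\Sp(U)$. The fibre over a point of this orbit is an affine bundle over $Y_{a-j}(\bar V)$, compatibly with $\bar\mu$. The additional normal directions in $E_a(V)$ have nontrivial weights for the stabilizer of that point in $\breve T\times\Sp(U)$.
\end{lem}
\begin{proof}
The condition $\mu\in\VV_{(k)}$ says that $u$ and $\psi(V)$ lie in $\ell^\perp$, where $\ell=\psi(L)$. In particular $\ell$ is isotropic. Put $\bar U=\ell^\perp/\ell$. The image of $\psi\psi^t$ in $\wedge^2\bar U$ is the equation of $Y_{a-j}(\bar V)$ for $(\psi|_{\bar V},u)$ modulo $\ell$. The remaining component lies in $\ell\wedge\ell^\perp$. It is an affine function of $\psi|_{L^*}$ whose linear part is surjective. This gives the affine bundle.

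Choose the point so that $\ell$ has weights $qx_1,\dots,qx_j$. The normal directions are $\Hom(\ker\psi|_L,U/\ell)$ and $\wedge^2\ell^*$ for the orbit, the $U/\ell^\perp$-components of $u$ and $\psi|_{\bar V\oplus L^*}$, and the equations $\ell\wedge\ell^\perp$. Their weights are $q^{-2}$, or they involve one of $x_1,\dots,x_k$.
\end{proof}

\begin{prop}\label{inj}
A class in $K(\bZ_{\bv\bw})$ is determined by its character. The groups $K^{\breve T\times\Sp(U)}(Y_\bv^\pm)$ are free over $R$, and the K-group of $Y_\bv^-\times Y_\bv^+$ is spanned by external products.
\end{prop}
\begin{proof}
By the localization sequence, injectivity of a push-forward can be checked on the strata of a finite invariant stratification. We may also pass to the fibre over an orbit with connected stabilizer, remove affine bundles, and remove normal directions with nontrivial weights. The last operation multiplies characters by a nonzero element of a domain.

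\emph{Step 1: reduction to $\lambda=\lambda'=\emptyset$.} Stratify by the relative position of the two flags, and choose $T$-stable representatives. The component of $y$ in the intersection of the two spaces $\VV_\lambda^+$ is free. Its other components are determined by a pair $p\in Y_a(\bar V)$, $p'\in Y_{a'}(\bar V')$. This pair is subject to two conditions. First, $\mu(p)$ lies in the subspace of type $\VV_\kappa$ for the flag induced on $\bar V$ by the second flag, and likewise for $p'$. Second, the images of $\mu(p)$ and $\mu(p')$ in $\VV(\bar V\cap\bar V')$ agree.

Apply Lemma~\ref{peel} to each step of the two induced flags. We are left with varieties $Y_a(V)\times_\VV Y_{a'}(V)$, for arbitrary $a,a'$ and $V$, together with general linear groups that act trivially. If $\bw=\bd$, the process ends with $V=0$. In that case the strata are affine bundles over orbits, with K-groups $R\otimes R(\Sp_{2a''})$. So the last two assertions will follow from the first.

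\emph{Step 2: orbits.} Let $Z=Y_a(V)\times_\VV Y_{a'}(V)$. The equations
\[
\psi\psi^t=0,\qquad\psi'\psi'^t=0,\qquad\psi^t\psi=\psi'^t\psi'
\]
make $M=U\oplus V\oplus U'$ a module over the preprojective algebra of type $A_3$, with an invariant symplectic form. This algebra has twelve indecomposable modules. Eleven are oriented subintervals of the diagram. The twelfth is the projective module in which two paths of length two lead from one vector of $V$ to another. Each is gradable with arrows of degree one. Each has a one-dimensional vertex space, so none carries an invariant symplectic form.

Isomorphic modules with such forms are isometric, since a self-adjoint automorphism has a self-adjoint square root. So there are finitely many orbits of pairs $(\psi,\psi')$. The isometry group of $M$ is an extension of a product of classical groups by a unipotent group (cf.\ \cite{DW}). An orthogonal factor would give a self-adjoint primitive idempotent of $\End(M)$, and hence an indecomposable summand with a symplectic form. So there is no such factor. It follows that stabilizers are connected, and that $M=\bigoplus_s(N_s\oplus N_s^\vee)$ with $N_s$ indecomposable and isotropic.

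The equation $\psi^tu=\psi'^tu'$ defines a vector bundle over each orbit. These bundles stratify $Z$. The K-group of the stratum through $M$ embeds in $R(S)$, where $S$ is a maximal torus of the stabilizer of $M$.

\emph{Step 3: fixed loci.} Choose a maximal torus $\mathbb T\supseteq S$ of the whole group which is diagonal in homogeneous bases of the $N_s$ and their duals. The torus $S$ acts on the degree $n$ part of $N_s$ by $t_sq^n$, where $t_s,q_0,q_1,q$ are independent. Therefore $u=u'=0$ on $Z^S$, and $Z^S$ is the product over $s$ of the varieties of graded module structures on $N_s$. These are affine spaces and quadrics $\alpha_1\beta_1=\alpha_2\beta_2$. In particular $Z^S=\overline{\mathbb T\cdot M}$.

Stratify each quadric by the vanishing of $\alpha_1$ and $\alpha_2$. The strata are vector bundles over torus orbits. The weights of $\alpha_1,\alpha_2,\beta_1$ are part of a basis of the character lattice, so the stabilizers are connected and the normal weights are nontrivial. Hence characters determine classes in $K^{\mathbb T}(Z^S)$.

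Now let $Z'\subseteq Z$ be a closed union of strata in which the stratum of $M$ is open. Then $Z'^S=Z^S$. Let $\kappa\in K(Z')$ have character zero, and let $N$ be the part of the ambient vector space on which $S$ acts nontrivially. The Koszul complex of $N$ shows that $\eu(N)\kappa$ comes from $K^{\mathbb T}(Z^S)$. So $\eu(N)\kappa=0$ in $K^{\mathbb T}(Z')$. Since $\eu(N)$ is nonzero in $R(S)$, the restriction of $\kappa$ to the open stratum vanishes. Induction on the number of strata gives $\kappa=0$.
\end{proof}

From now on we identify classes with their characters.

\section{Convolution product}\label{s:conv}

\subsection{Window categories}
Let $\X_\bv=E_\bv\times q^2{\wedge^2}U$, and view the new coordinate $\eta$ as a self-adjoint endomorphism of $U$. On $\X_\bv\times\VV^*$ consider the function
\[
\Phi_\bv=\tr(\eta\psi\psi^t)+\langle\xi,\mu\rangle,
\]
where $\eta$ and $\xi\in\VV^*$ have degree two. By (A1) of Appendix~\ref{app}, $K(\bZ_{\bv\bw})$ is the Grothendieck group of the category of equivariant graded factorizations of $\Phi_\bv-\Phi_\bw$ on $\X_\bv\times\X_\bw\times\VV^*$. This is the coherent derived category of our stack, taken with its derived structure.

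A factorization is called a \emph{window object} if the cohomology of its restriction to the zero section $\Fl_\lambda\times\Fl_{\lambda'}$ has all its weights in the window. Its class then lies in $\bK_{\bv\bw}$.

The cocharacter $(q_0,q_1,q)=(s^2,s^2,s)$, combined with the grading action of $s^{-2}$, contracts the whole space onto the zero section. Supports are closed and invariant. Hence:
\begin{equation}\label{contr}
\text{a factorization that is exact on the zero section has empty support.}
\end{equation}

\begin{prop}\label{proj}
Every class in $\bK_{\bv\bw}$ is the class of a window object.
\end{prop}
\begin{proof}
Put $m=a+b$. Let $\mathcal T_\bv$ be the trivial bundle whose fibre is the sum of the irreducible $\Sp(U)$-modules with weights in the window. Let $\mathcal L_\bv=\mathcal End(\mathcal T_\bv)^{\Sp(U)}$, a sheaf of algebras on the quotient $\X_\bv/\!/\Sp(U)$ formed relative to $\Fl_\lambda$.

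Locally on $\Fl_\lambda$, the variety $\X_\bv$ is the product of a smooth variety with trivial $\Sp(U)$-action and the self-dual representation $Q=U^{\oplus(2m+1)}\oplus\wedge^2U$. Let $\Sigma$ be the Minkowski sum of the segments $[0,\beta]$, over the weights $\beta$ of $Q$. By \cite[Theorem 1.6.1]{SVdB}, the algebra $(\End(N)\otimes\C[Q])^{\Sp(U)}$ has finite global dimension when $N$ is the sum of the irreducible modules whose highest weight $\chi$ satisfies $\chi+\rho\in\frac12\Sigma$. Here $\frac12\Sigma$ is the convex hull of the Weyl group orbit of $\rho+(m-\frac12)(1,\dots,1)$. So the condition is $\chi_1\le m-1$, which is our window.

Put $\mathcal T=\mathcal T_\bv\boxtimes\mathcal T_\bw$ and $\mathcal L=\mathcal L_\bv\boxtimes\mathcal L_\bw\boxtimes\mathcal O_{\VV^*}$. We have shown that $\mathcal L$ has locally finite global dimension. A \emph{curved module} is a coherent equivariant graded $\mathcal L$-module with an endomorphism $\partial$ of degree one such that $\partial^2=\Phi_\bv-\Phi_\bw$. Any curved module $M$ is a quotient of a locally projective one: cover $M$ by a locally free $\mathcal L$-module $P$ and take $P\oplus\partial P$. So $M$ has a finite resolution by locally projective curved modules. Tensoring this resolution with $\mathcal T$ over $\mathcal L$ and totalizing, we get a window object $\Pi(M)$.

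For a factorization $\F$, let $M$ be the invariants of both gauge groups in $\mathcal Hom(\mathcal T,\F)$. Let $t$ be the grading character, and let $[\F]_t$ be the class of the underlying bundle. The character of $\F$ is $[\F]_t$ at $t=-1$. On classes of bundles, the operator
\[
\pi\colon[\mathcal E]\mapsto[\mathcal Hom(\mathcal T,\mathcal E)^{\mathrm{inv}}\otimes^{\mathbb L}_{\mathcal L}\mathcal T]
\]
is $\Z[t^{\pm1}]$-linear and fixes all classes in the window. The character of $\Pi(M)$ is $\pi[\F]_t$ at $t=-1$. If the character of $\F$ lies in the window, then $[\F]_t$ is congruent modulo $1+t$ to a class in the window. So $\Pi(M)$ and $\F$ have the same character, and Proposition~\ref{inj} applies.
\end{proof}

\subsection{Supports}
The next lemma takes the place of properness.

\begin{lem}\label{supp}
Let $\F$ be a factorization of $\pm\tr(\eta\psi\psi^t)$ on $\X_\bv$ that is equivariant for $\Sp(U)\times(\C^\times)^3$ and is a window object. If $p\in\mathrm{supp}\,\F$ and $\mu(p)=0$, then the closure of the $\Sp(U)$-orbit of $p$ meets $\Fl_\lambda$.
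\end{lem}
\begin{proof}
Since $\mu(p)=0$, we have $y=0$ and the subspace $\psi(\bar V)+\C u$ is isotropic. Since $p$ is critical, $\eta\psi=0$. As $\eta$ is self-adjoint, $\psi(\bar V)+\C[\eta]u$ is isotropic and $\eta$-stable. It lies in the Lagrangian of an $\eta$-stable complete isotropic flag. A cocharacter adapted to this flag degenerates $p$ to a point $p_0$ of the support at which $\psi=u=0$ and $\eta$ is diagonal. We must show that $\eta=0$ at $p_0$.

Suppose that $\eta$ has a nonzero eigenvalue on a hyperbolic plane $U_1$. Let $\gamma$ be the cocharacter with weights $\pm1$ on $U_1$ and weight $0$ on $U_1^\perp$. It fixes $p_0$. On the fixed locus of $\gamma$, the factorization $\F$ splits according to weights. By \eqref{contr}, the summands whose weight has absolute value at least $m=a+b$ have empty support. So the weights of the nonzero space $H^\bullet(\F|_{p_0})$ differ by at most $2m-2$.

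On the other hand, the Hessian at $p_0$ is nondegenerate on $\Hom(\bar V,U_1)$. This space is the sum of two isotropic subspaces of dimension $2m$ and weights $\pm1$. By (A4), the product of a basis of one of them acts nontrivially on $H^\bullet(\F|_{p_0})$. It changes the weight by $2m$, a contradiction.
\end{proof}

\subsection{The product}
Let $\F$ and $\G$ be window objects for $(\bu,\bv)$ and $(\bv,\bw)$. Working on $\X_\bu\times\X_\bv\times\X_\bw\times\VV^*$, put
\[
\F*\G=Rp_{13*}(p_{12}^*\F\otimes p_{23}^*\G)^{\Sp(U_\bv)},
\]
where all three projections retain the factor $\VV^*$.

\begin{prop}\label{conv}
The object $\F*\G$ is a window object. Convolution induces associative products $\bK_{\bu\bv}\times\bK_{\bv\bw}\to\bK_{\bu\bw}$, with units $\delta_\bv\in\bK_{\bv\bv}$.

More precisely, $\bN_\bv=\mathbb F\otimes_R\M_\bv$ carries a symmetric $W$-equivariant bilinear form $\langle\,,\rangle$. The group $\bK_{\bu\bv}$ embeds in $(\bN_\bu\otimes_{\mathbb F}\bN_\bv)^W$, and the product is contraction of the two middle factors by this form.
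\end{prop}
\begin{proof}
\emph{Coherence.} Let $C$ be the image of $\mathrm{supp}\,\F$ in $\X_\bu\times(\X_\bv/\!/\Sp(U_\bv))\times\VV^*$. Consider a point of the support whose first coordinate lies in the zero section and which has $\xi=0$. Differentiating in $\xi$ shows that $\mu$ vanishes on its second coordinate. By Lemma~\ref{supp}, its image in $C$ lies in the zero section. By the graded Nakayama lemma, $C$ is finite over $\X_\bu\times\Fl_\lambda\times\VV^*$, where $\Fl_\lambda$ is the flag variety of $\bv$. Hence $C$ is proper over $\X_\bu\times\VV^*$.

The $\Sp(U_\bv)$-invariants of $p_{12}^*\F\otimes p_{23}^*\G$ form a coherent factorization, which is locally contractible away from $C\times\X_\bw$ by (A2). So $\F*\G$ is coherent by (A3) and (A1).

Restrict $\F$ to $\xi=0$ and to the zero section of $\X_\bu$. The $\Sp(U_\bu)$-isotypic components outside the window vanish by \eqref{contr}. The same holds for $\G$ and $\X_\bw$. By base change, $\F*\G$ is a window object.

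\emph{The form.} Let $\mathbb W^0$ consist of the $\breve T\times\Sp(U)$-equivariant window objects on $\X_\bv$ that are supported on $\mu^{-1}(0)$. Their characters lie in $\M_\bv$. They span $\bN_\bv$, because restricting a window object for $(\bv,\bd)$ to the base point of $F$ gives $\eu(\VV^+)f$, for any $f\in\M_\bv$.

Let $\F\in\mathbb W^0$, and let $\G$ be any factorization of the opposite function. By Lemma~\ref{supp}, $R\Gamma(\F\otimes\G)^{\Sp(U)}$ is finite-dimensional. Let $\langle\F,\G\rangle\in R$ be its Euler characteristic. We identify factorizations of opposite functions by multiplying the differential by $\sqrt{-1}$.

For $\G$ supported over $Y_\bv^+$, the value $\langle\F,\G\rangle$ is additive in $\G$. By Proposition~\ref{inj} it depends only on the character of $\G$. So we get a symmetric $W$-equivariant form on $\bN_\bv$.

Restricting a window object for $(\bu,\bv)$ to $\xi=0$ and to a fixed point of one factor gives objects of $\mathbb W^0$ on the other factor. This yields the embedding. By base change, the character of $\F*\G$ is the contraction of the characters of $\F$ and $\G$. So the product is well defined and associative.

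\emph{The unit.} The bundle $\mathcal T_\bv$ is self-dual, so the diagonal bimodule $\mathcal L_\bv$ with $\partial=0$ is a curved module for $(\bv,\bv)$. Let $P_\bullet$ be its resolution, and let $\delta_\bv$ be the class of $\Pi(\mathcal L_\bv)$. By the proof of Proposition~\ref{proj}, each class in $\bK_{\bv\bw}$ is represented by an object $\G$ obtained from a locally projective curved $\mathcal L_\bv$-module $N$ by tensoring with $\mathcal T_\bv$. The complex $P_\bullet\otimes_{\mathcal L_\bv}N\to N$ is exact, and its terms are flat over the first copy of $\mathcal L_\bv$. Tensoring with $\mathcal T_\bv$ and pushing forward gives $\Pi(\mathcal L_\bv)*\G\simeq\G$. So $\delta_\bv$ is a left unit. Its transpose is a right unit, and therefore the two coincide.
\end{proof}

The existence of $\delta_\bv$ shows that the form is nondegenerate. Hence $\bK_{\bv\bw}$ acts faithfully on $\M_\bw$.

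Let $o$ run over the fixed points of $\Fl_\lambda$, and apply the projection formula to the inclusions of the fibres $E_a(\bar V_o)\subseteq E_\bv$. We get
\begin{equation}\label{loc}
\langle f,g\rangle=\sum_o\frac{\langle f_o,g_o\rangle}{\eu(T_o\Fl_\lambda\oplus\VV^+_{\lambda,o})},
\end{equation}
where the numerators use the form for the type $(a,b)$. If $a=0$, they are ordinary products. So when the middle type has $a=0$, our product is the convolution of \cite{CG}.

In particular $\M_\bv$ is a right module over $\bK_{\bd\bd}=K^{\breve G}(\bZ)$. By \eqref{loc}, the class $[\mathcal O_{\mathbf T_{s_i}}]$ acts by $f\mapsto(1+s_i)\big(c_if/(1-x^{\alpha_i})\big)$. We conjugate \eqref{kato} by the monomial $x^\rho$. The action of $\HH$ then becomes
\begin{equation}\label{DL}
fX_j=x_j^{-1}f,\qquad f(T_i+1)=\frac{s_i(c_i)}{1-x^{\alpha_i}}\,(f-s_if)\quad(1\le i\le d).
\end{equation}
Thus the $\HH$-homomorphisms $\M_\bw\to\M_\bv$ are exactly the $W$-equivariant $\mathbb F$-linear maps $\bN_\bw\to\bN_\bv$ that send $\M_\bw$ into $\M_\bv$.

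\section{Construction of affine quantum Schur algebras}\label{s:schur}

\subsection{Key multiplication formulas}\label{ss:key}
Let $L=\langle e_1,\dots,e_k\rangle$ and $V=L\oplus\bar V\oplus L^*$. Let $\zeta=\{\zeta_1,\dots,\zeta_k\}$ run over the sets of weights of the torus-stable isotropic $k$-planes in $U$, and let $z'$ denote the remaining $a-k$ variables. For a symmetric function $D(\zeta)$ and a character $g(z')$, put
\[
\Theta^{(k)}(D,g)=(x_1\cdots x_k)^{-a}\sum_\zeta D(\zeta)\,\Omega_k\,g(z'),
\]
where, with $1\le s,t\le k$,
\begin{align*}
\Omega_k={}&\prod_s\frac{\zeta_s^{2a-d-k}(1-q_1q^{-1}\zeta_s)\prod_t(1-qx_t\zeta_s)\prod_{j>k}(1-qx_j^\pm\zeta_s)}{1-\zeta_s^2}\\
&\times\prod_{s<t}\frac{1-q^2\zeta_s^{-1}\zeta_t^{-1}}{1-\zeta_s\zeta_t}\prod_{s,i}\frac{(1-qx_sz_i'^\pm)(1-q^2\zeta_s^{-1}z_i'^\pm)}{1-\zeta_sz_i'^\pm}.
\end{align*}
Define two operators from rank $d-1$ to rank $d$:
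\[
\Theta_\sa g=\Theta^{(1)}(1-q^2,g),\qquad\Theta_\sbb g=x_1^{-a}\prod_{i=1}^a(1-qx_1z_i^\pm)\,g .
\]
The first raises $a$ by one and the second raises $b$ by one. In a composite, the $s$-th operator from the left uses the variable $x_s$ and the rank $d-s+1$. Collecting factors gives
\begin{equation}\label{Ik}
\Theta_\sa^kg=\Theta^{(k)}(I_k,g),\qquad I_k=(1-q^2)^k\operatorname{Sym}_\zeta\prod_{s<t}(\zeta_t-qx_s)(x_t-q\zeta_s)\frac{\zeta_s-q^2\zeta_t}{\zeta_t-\zeta_s},
\end{equation}
where $\operatorname{Sym}$ is the sum over $S_k$. The polynomial $I_k$ is the Izergin--Korepin partition function. We need the following form of it, which we prove by Korepin's interpolation argument.

\begin{lem}\label{IK}
Put $p(\zeta)=\prod_{r\le k}(\zeta-qx_r)$, $p'(\zeta)=\prod_{r\le k}(x_r-q\zeta)$ and $c=(-1)^kq^{2-k}$. Then $I_k=q^{\binom k2}(x_1\cdots x_k)^{-1}D_k$, where
\[
D_k=\sum_{I\subseteq\{1,\dots,k\}}(-c)^{k-|I|}q^{2\binom{k-|I|}2}\prod_{s\in I}p'(\zeta_s)\prod_{t\notin I}p(\zeta_t)\prod_{s\in I,\,t\notin I}\frac{\zeta_s-q^2\zeta_t}{\zeta_s-\zeta_t}.
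\]
In particular $I_k$ is symmetric in $x_1,\dots,x_k$.
\end{lem}
\begin{proof}
By multilinearity in the rows, $D_k$ is the determinant of the matrix
\[
\big(\zeta_s^{i-1}p'(\zeta_s)-c\,(q^2\zeta_s)^{i-1}p(\zeta_s)\big)_{s,i}
\]
divided by the Vandermonde determinant. The top term cancels in the last column. So $D_k$ is a symmetric polynomial of degree at most $k-1$ in each $\zeta_s$. The same is clear for $I_k$.

Both vanish at $(\zeta_1,\zeta_2)=(qx_r,q^{-1}x_r)$. For $D_k$, two rows become proportional. In a term of $I_k$, the first two factors vanish unless $qx_r$ occupies an earlier position than $q^{-1}x_r$, and then the third factor vanishes.

A symmetric polynomial with these degree and vanishing properties is determined by its value at $\zeta=(qx_1,\dots,qx_k)$. Indeed, suppose that this value is zero. The restriction to $\zeta_k=qx_r$ is divisible by $\prod_{s<k}(\zeta_s-q^{-1}x_r)$, and the quotient is zero by induction on $k$. So the polynomial has $k$ roots in $\zeta_k$ and vanishes.

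At that point each sum has a single nonzero term. The values are $\prod_{r,s}(x_r-q^2x_s)$ for $D_k$, and $(1-q^2)^kq^{\binom k2}\prod_{r\ne s}(x_r-q^2x_s)$ for $I_k$.
\end{proof}

\begin{lem}\label{theta}
Let $E'$ be a smooth variety. Let $g$ be a class on a closed subvariety of $Y_{a-k}(\bar V)\times E'$ that is defined by a condition on $(\mu,p')$. Then $\Theta_\sa^kg$ is the character of a $\GL(L)$-equivariant class on the subvariety of $Y_a(V)\times E'$ where $\mu\in\VV_{(k)}$ and $(\bar\mu,p')$ satisfies the same condition. The same holds for $\Theta_\sbb^k$, with $Y_a(\bar V)$ in place of $Y_{a-k}(\bar V)$. Both operators preserve windows.
\end{lem}
\begin{proof}
For $\Theta_\sbb^k$, pull back to $\{\psi|_L=0\}$ and twist by a power of $\det L$.

For $\Theta_\sa^k$, consider the triples $(\ell,\psi,u)$ in which $\ell\subseteq U$ is an isotropic $k$-plane, $\psi(L)\subseteq\ell$, and $\psi(\bar V)+\C u\subseteq\ell^\perp$. Such a triple determines a point of $E_{a-k}(\bar V)$ with gauge space $\ell^\perp/\ell$. It also determines $A=\psi|_L\colon L\to\ell$ and $A'=\psi^t|_\ell\bmod L^\perp{}^{\prime}$, where $L^\perp{}^{\prime}=\bar V\oplus L^*$; thus $A'\colon\ell\to L$. The condition $\mu\in\VV_{(k)}$ becomes $A'A=0$. If $AA'=0$ and the first point lies in $Y_{a-k}(\bar V)$, then $\psi\psi^t$ lies in $\ell\wedge\ell^\perp$.

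Let $D$ be a $\GL(L)\times\GL(\ell)$-equivariant class on $\{AA'=0,\ A'A=0\}$. Pull back $D\boxtimes g$, impose the equations in $\ell\wedge\ell^\perp$ by a Koszul complex, twist by powers of $\det\ell$ and $\det L$, and push forward along the isotropic Grassmannian. The result has the required support. By localization on the Grassmannian, its character is $\Theta^{(k)}(D,g)$.

It remains to see that $I_k$ is such a class $D$. Consider the subspaces $\ell_1\subseteq\ell$ of dimension $j$ with $A(L)\subseteq\ell_1\subseteq\ker A'$. Then $A'A=0$, and we impose $AA'=0$ in $\Hom(\ell/\ell_1,\ell_1)$ by a Koszul complex. After a twist by determinants, the push-forward is a unit multiple of the sum of the terms of $D_k$ with $|I|=j$. Now apply Lemma~\ref{IK}.

For windows it is enough to take $k=1$. The claim is clear for $\Theta_\sbb$. A summand of $\Theta_\sa g$ has order $d-1$ as $\zeta\to\infty$ and order $1-d$ as $\zeta\to0$. Its degree in each $z_i'$ exceeds that of $g$ by one.
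\end{proof}

\subsection{Realization of the permutation modules}
For a word $\epsilon$ of length $d$ in the letters $\sa$ and $\sbb$, put $v_\epsilon=\Theta_{\epsilon_1}\cdots\Theta_{\epsilon_d}1$.

\begin{prop}\label{cusp}
The module $\M_{(a,b)}$ is free over $R$, with basis the $v_\epsilon$ such that $\epsilon$ has $a$ letters $\sa$. The assignment $\bx_{J(a,b)}\mapsto v_{\sa^a\sbb^b}$ defines an isomorphism $\bx_{J(a,b)}\HH\simeq\M_{(a,b)}$.
\end{prop}
\begin{proof}
We prove the first claim by induction on $d$, allowing $a>d$. For $d=0$ the window is empty unless $a=0$.

Let $f\in\M_{(a,b)}$, and apply Lemma~\ref{peel} with $k=1$. On the open stratum $\psi(e_1)\ne0$, the class $f$ comes from a class $g$ on $Y^+_{a-1}(\bar V)$ with coefficients in $\Z[x_1^{\pm1}]$. We have
\[
f|_{z_a=qx_1}=g\cdot(1-q^2)(1-q_1x_1)\prod_{j>1}(1-q^2x_1x_j^\pm)\prod_{i<a}(1-qx_1^{-1}z_i^\pm).
\]
So $g$ lies in the window of rank $d-1$. At $z_a=qx_1$ only the summand $\zeta=z_a$ of $\Theta_\sa g$ survives, and it equals the same expression times a monomial. After subtracting a monomial multiple of $\Theta_\sa g$, we may therefore assume that $f$ comes from the closed stratum $\psi(e_1)=0$. Then $f=\Theta_\sbb g'$, and comparing degrees shows that $g'$ lies in the window. Both $g$ and $g'$ are unique. This proves the first claim.

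We now compute the action \eqref{DL}. Each $\Theta$ commutes with the Hecke algebra of the later variables. The operators $\Theta_\sbb^2$ and $\Theta_\sa^2$ are symmetric in $x_1,x_2$, the second by Lemma~\ref{IK}. The summands of $\Theta_\sa\Theta_\sbb$ and $\Theta_\sbb\Theta_\sa$ are $x_2-q\zeta$ and $\zeta-qx_1$, multiplied by a common factor that is symmetric in $x_1,x_2$. Moreover $(x_2-q\zeta)T_1=q(\zeta-qx_1)$. Hence, for $1\le i<d$,
\begin{equation}\label{exch}
v_\epsilon T_i=-v_\epsilon\quad\text{if }\epsilon_i=\epsilon_{i+1},\qquad v_\epsilon T_i=q\,v_{s_i\epsilon}\quad\text{if }(\epsilon_i,\epsilon_{i+1})=(\sa,\sbb).
\end{equation}
In rank one we have $v_\sbb=1$ and $v_\sa=(1-q^2)(x_d^{-1}-q_1)$. These satisfy $v_\sbb T_d=-v_\sbb$ and $v_\sa T_d=-q_0x_dv_\sa$. The last equation says that $v_\sa T_0'=-v_\sa$.

Let $v=v_{\sa^a\sbb^b}$. If $a\ge1$, then by \eqref{exch} the vector $vT_1\cdots T_{d-1}$ is a unit multiple of $v_{\sa^{a-1}\sbb^b\sa}$. Hence $vT_0=-v$. So $vT_i=-v$ for all $i\in J(a,b)$, and the homomorphism exists. It is surjective by \eqref{exch}. It is injective by Lemma~\ref{gen}(2), since both sides have rank $\binom da$.
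\end{proof}

Let $\bv=(\lambda;a,b)$ and $n=|\lambda|$. Let $\LL$ be the Levi subgroup of $P_\lambda$, and let $\HH_\LL\subseteq\HH$ be its affine Hecke algebra. Put $\M^\LL=\A[x_1^{\pm1},\dots,x_n^{\pm1}]\otimes_\A\M_{(a,b)}$. Pull back to the fibre $\VV_\lambda^+\times E_a(\bar V)$ over the base point and push forward to $E_\bv$. This defines a map $\iota\colon\M^\LL\to\M_\bv$, which is $\HH_\LL$-linear by \eqref{DL}.

\begin{prop}\label{ind}
The map $\iota$ induces an isomorphism $\M^\LL\otimes_{\HH_\LL}\HH\simeq\M_\bv$. Consequently $\M_\bv\simeq\bx_{J(\bv)}\HH$, and $\M_\bv$ is free over $R$.
\end{prop}
\begin{proof}
Let $w$ be minimal in $wW_\LL$. The part of $Y_\bv^+$ over the Bruhat cell of $w$ is $T$-equivariantly the product of an affine space and $w(Y_a^+(\bar V))$. Consider a class in $\M_\bv$ supported on a closed union of cells in which this one is open. Its character at $w$ is $w(g)\,\eu(N_w)$, where $N_w$ is the negative weight part of $w(\mathfrak g/\mathfrak p_\lambda\oplus\VV_\lambda^+)$. Since $\eu(N_w)$ does not involve $z$, we have $g\in\M^\LL$.

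By \eqref{DL}, the character of $\iota(g)T_{w^{-1}}$ vanishes at all fixed points that are not $\le w$. At $w$ it equals $w(g)\,\eu(N_w)$, up to a unit of $R$ that is independent of $g$. As $\HH=\bigoplus_w\HH_\LL T_{w^{-1}}$, the first claim follows by triangularity. The others follow from Proposition~\ref{cusp} and \eqref{braid}.
\end{proof}

We use this isomorphism, normalized by \eqref{braid}, from now on. The same argument for $\GL_n$ gives $\M^A_\lambda\simeq\bx_\lambda\HH_n^A$, where $\M^A_\lambda$ is the corresponding module for the cotangent bundle $T^*\Fl^A_\lambda$ of a flag variety of $\GL_n$. For a type $\bu=(\kappa;a,b)$ of rank $d-n$, write $\lambda\bu=(\lambda\kappa;a,b)$. By transitivity, $\iota$ identifies $\M_{\lambda\bu}$ with the module induced from $\M^A_\lambda\otimes_\A\M_\bu$.

\subsection{Duality}
Let $\M^-_\bv=w_0\M_\bv\subseteq\bN_\bv$. It consists of the classes on $Y^-_\bv$ that lie in the window.

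\begin{prop}\label{dual}
We have $\M_\bv=\{f\in\bN_\bv\mid\langle f,\M_\bv^-\rangle\subseteq R\}$. Hence the adjoint of an $\HH$-homomorphism $\M_\bw\to\M_\bv$ is an $\HH$-homomorphism $\M_\bv\to\M_\bw$.
\end{prop}
\begin{proof}
Let $f,g\in\M_\bv=\bK_{\bv\bd}$. The product of the transpose of $g$ with $f$ is a class on $\bZ$. Its character at the pair $(w_0B,B)$ is $\eu(\VV^-)\eu(\VV^+)\langle w_0g,f\rangle$. Near this point $\bZ$ is the zero section of $F\times F$, so this character is divisible by $\eu(\VV^-)\eu(\VV^+)$. Thus $\langle\M^-_\bv,\M_\bv\rangle\subseteq R$.

For the converse, let $\gamma$ be a regular dominant cocharacter of $T$. Move $\bZ_{\bv\bv}$ by $\gamma(s)$ in the first factor and let $s\to0$. Along this family $\mu(p)=\gamma(s)\mu(p')$. In the limit, $\mu(p)$ has no positive weight components and $\mu(p')$ has no negative ones. Their $\wedge^2V$-components are then triangular. They are also nilpotent, because $(\psi^t\psi)^2=0$. So the zero weight components vanish too, and the limit lies in $Y_\bv^-\times Y_\bv^+$.

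Specialization in this family takes $\delta_\bv$ to a $\breve T$-equivariant class on $Y^-_\bv\times Y^+_\bv$ with the same character. By Proposition~\ref{inj}, $\delta_\bv=\sum_if_i^-\otimes f_i^+$ with $f_i^\pm$ classes on $Y^\pm_\bv$. Taking the $f_i^-$ in a basis shows that $f_i^+\in\M_\bv$. Re-expanding in a basis of $\M_\bv$, we may also assume that $f_i^-\in\M_\bv^-$. Every $f\in\bN_\bv$ equals $\sum_i\langle f,f_i^-\rangle f_i^+$, and the converse follows.

Finally, an $\HH$-homomorphism is $W$-equivariant, so it sends $\M^-_\bw$ into $\M^-_\bv$. Its adjoint is therefore $W$-equivariant and sends $\M_\bv$ into $\M_\bw$.
\end{proof}

\subsection{Realization of the Schur algebra}
Call an $\HH$-homomorphism $\M_\bw\to\M_\bv$ \emph{geometric} if it is convolution with a class in $\bK_{\bv\bw}$. Identity maps are geometric, and so are linear combinations, composites and adjoints of geometric maps.

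We use the known result in type A (\cite{GV}; \cite[Section 5]{LXY1} for $\GL_n$). It says that every $\HH_n^A$-homomorphism $\M^A_\lambda\to\M^A_{\lambda'}$ is convolution with an equivariant class on $T^*\Fl^A_{\lambda'}\times_{\mathfrak{gl}_n}T^*\Fl^A_\lambda$.

\begin{lem}\label{geo}
{\rm(1)} Let $f\colon\M^A_\lambda\to\M^A_{\lambda'}$ be a homomorphism, and let $g\colon\M_\bu\to\M_{\bu'}$ be geometric. Then the induced map $\mathrm{Ind}(f\otimes g)\colon\M_{\lambda\bu}\to\M_{\lambda'\bu'}$ is geometric.

{\rm(2)} There are geometric maps
\[
\M_{((k);a-k,b)}\to\M_{(a,b)},\ \ \iota(1\otimes g)\mapsto\Theta_\sa^kg,\qquad\M_{((k);a,b-k)}\to\M_{(a,b)},\ \ \iota(1\otimes g)\mapsto\Theta_\sbb^kg.
\]
\end{lem}
\begin{proof}
Let $\bw=\lambda\bu$ and $n=|\lambda|$. Let $\LL=\GL_n\times\Sp_{2(d-n)}$ and $Y^\LL=T^*\Fl^A_\lambda\times Y_\bu$. For any $\bv$ we have $\bZ_{\bv\bw}=G\times^{P_{(n)}}Z'$, where
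\[
Z'=\{(p,p')\in Y_\bv\times Y^\LL\mid\mu(p)-\mu(p')\in\VV^+_{(n)}\}.
\]
So an $\LL$-equivariant class $\kappa$ on $Z'$ that lies in the window gives a class $\hat\kappa\in\bK_{\bv\bw}$. The character of $\hat\kappa$ over the base point of $G/P_{(n)}$ is $\eu(\VV^+_{(n)})\kappa$. By \eqref{loc}, $\hat\kappa*\iota(h)$ is the contraction of $\kappa$ with $h$ by the form for $\LL$. The elements $\iota(h)$ generate $\M_\bw$.

For (1), take the external product of the classes of $f$ and $g$, and apply $\iota$ in the first factor. For (2), take $\kappa=\Theta_\sa^k\delta_\bu$ or $\kappa=\Theta_\sbb^k\delta_\bu$. These are classes on $Z'$ in the window by Lemma~\ref{theta}.
\end{proof}

\begin{thm}\label{main}
For all types $\bv$ and $\bw$, convolution gives an isomorphism
\[
\bK_{\bv\bw}\simeq\Hom_{\HH}(\bx_{J(\bw)}\HH,\ \bx_{J(\bv)}\HH),
\]
and these isomorphisms are compatible with products and units.
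\end{thm}
\begin{proof}
By Propositions~\ref{conv} and~\ref{ind}, the map exists, respects products and is injective. We prove by induction on $d$ that every homomorphism is geometric. The case $d=0$ is trivial.

\emph{Step 1: maps $\M_{((k);a',b')}\to\M_{(a,b)}$.} By Frobenius reciprocity, these are the $\HH^A_k\otimes\HH_{d-k}$-linear maps $\M^A_{(k)}\otimes\M_{(a',b')}\to\M_{(a,b)}$. Group the basis vectors $v_\epsilon$ by the number $j$ of letters $\sa$ among the first $k$ letters. By \eqref{exch} we obtain a decomposition
\[
\bigoplus_j\M^A_{(j,k-j)}\otimes_\A\M_{(a-j,b-k+j)}\xrightarrow{\ \sim\ }\M_{(a,b)},\qquad\bx_{(j,k-j)}\otimes g\mapsto\Theta_\sa^j\Theta_\sbb^{k-j}g .
\]
Indeed, this map is well defined and surjective, and both sides are free over $R$ of the same rank.

Homomorphisms out of our modules are joint eigenspaces of certain $T_i$. The modules and these eigenspaces are free over $\A$. Hence a map into the $j$-th summand is a sum of maps $f\otimes g$, where $f$ is of type A and $g$ has rank $d-k$. So the given homomorphism is a sum of maps $\mathrm{Ind}(f\otimes g)$, each followed by a composite
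\[
\M_{((j,k-j);a-j,b-k+j)}\longrightarrow\M_{((j);a-j,b)}\longrightarrow\M_{(a,b)} .
\]
Here the first arrow is induced from $\Theta_\sbb^{k-j}$, the second comes from $\Theta_\sa^j$, and zero parts are omitted. All these maps are geometric by Lemma~\ref{geo} and the induction hypothesis.

\emph{Step 2: maps $\M_{(a,b)}\to\M_{((k);a',b')}$.} By Proposition~\ref{dual} these are adjoints of the maps in Step 1, so they are geometric.

\emph{Step 3: merges and splits.} Let $I=J(\lambda;a,b)$, $n=|\lambda|$ and $J=I\sqcup\{j\}$. There are three cases.

Suppose that $a<j<a+n$. Conjugation by $\sigma_{a,n}$ shows that the merge and the split are induced from $\HH^A_n$. They are geometric by Lemma~\ref{geo}(1).

Suppose that $j=a+n$, and let $k$ be the last part of $\lambda$. Conjugation by $\sigma_{a,n-k}$ shows that both maps are induced from homomorphisms between $\M_{((k);a,b)}$ and $\M_{(a,b+k)}$. This agrees with our fixed identifications, because $\sigma_{a,n}=\sigma_{a,n-k}\sigma'_{a,k}$, where $\sigma'_{a,k}$ is the braid in $\HH_{a+b+k}$. These homomorphisms have rank at most $d$. They are geometric by Steps 1 and 2 or by induction, and Lemma~\ref{geo}(1) applies.

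Suppose that $j=a$, and let $k=\lambda_1$. Conjugation by $\sigma_{a+k,n-k}$ shows that both maps are induced from homomorphisms between $\M_{((k);a,b)}$ and $\M_{(a+k,b)}$. In this description $\bx_I\HH$ is identified with $\M_{((\lambda_2,\dots,\lambda_r,k);a,b)}$. We have
\[
\sigma_{a+k,n-k}\,\sigma'_{a,k}=\sigma_{a,n}\,\sigma_{k,n-k},
\]
since both sides are reduced lifts of the same permutation. So this identification differs from the fixed one by left multiplication by $\sigma_{k,n-k}^{\pm1}\in\HH^A_n$. These two maps are induced from type A, hence geometric. We conclude as in the previous case.

Thus all merges and splits are geometric, and Lemma~\ref{gen}(1) completes the proof.
\end{proof}

Summing over $\bv,\bw\in\Lambda$ gives Main Result 1.

\begin{rem}
The square root $q$ of $q_2$ is only a convenience. The central element given by $q=-1$ and by $-1$ in every gauge group acts trivially on all our varieties. It defines a $\Z/2$-grading for which convolution and the operators $\Theta$ are homogeneous. Taking even parts gives Theorem~\ref{main} over $\Z[q_0^{\pm1},q_1^{\pm1},q_2^{\pm1}]$, the ring used in \cite{LXY2}.
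\end{rem}

\section{Construction of affine iquantum groups}\label{s:iq}

Let $\Lambda^{\jmath\jmath}$ be the set of weak compositions $(a,\lambda_1,\dots,\lambda_r,b)$ of $d$. Each determines a type, by deleting the zero parts of $\lambda$. The associated Schur algebra is the algebra $\mathbb S^{\jmath\jmath}$ of \cite{FLLLWW}. Its parameters are matched with ours as in \cite{LXY2}, up to exchanging $q_0$ and $q_1$. This exchange swaps the two copies of $V$ in $\VV$, and it swaps the two eigenvalues of $T_0$ up to rescaling $T_0$. The three other families are obtained by requiring $a=0$, or $b=0$, or both.

By the Schur duality of \cite[Section 3]{FLLLWW}, for $r\ge d$ the coideal subalgebra $\mathbb U^{\jmath\jmath}(\widehat{\mathfrak{sl}}_{2r+2})$ surjects onto $\mathbb S^{\jmath\jmath}$ over $\mathbb Q(q_0,q_1,q)$. Together with Theorem~\ref{main} this gives the following.

\begin{cor}\label{iq}
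We have $\mathbb S^{\jmath\jmath}\simeq\bigoplus_{\bv,\bw\in\Lambda^{\jmath\jmath}}\bK_{\bv\bw}$. For $r\ge d$ there is a surjective algebra homomorphism
\[
\mathbb U^{\jmath\jmath}(\widehat{\mathfrak{sl}}_{2r+2})\longrightarrow\mathbb Q(q_0,q_1,q)\otimes_\A\bigoplus_{\bv,\bw\in\Lambda^{\jmath\jmath}}\bK_{\bv\bw}.
\]
\end{cor}

Only the parameters are inverted here. The homomorphism is defined on Chevalley generators through the Schur algebra; we make no claim about Drinfeld-type generators.

\appendix
\section{Graded matrix factorizations}\label{app}

Let $X$ be a smooth quasi-projective variety with an action of a linear algebraic group. Suppose that $X$ has a commuting grading action of $\C^\times$ in which $-1$ acts trivially. Let $\Phi$ be an invariant function of degree two. A \emph{factorization} is an equivariant graded vector bundle with an endomorphism $\partial$ of degree one such that $\partial^2=\Phi$. We work in the derived category of factorizations, where coherent sheaves may also be used as components. General references are \cite{EP} and \cite[Section 2]{VV}.

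\begin{itemize}
\item[(A1)] \emph{Koszul duality} \cite{Is,To}. Let $s$ be an equivariant map from a smooth variety $E$ to a representation $N$. Factorizations of $\langle s,\cdot\rangle$ on $E\times N^*$, with $N^*$ in degree two, form a category equivalent to the bounded equivariant coherent derived category of the derived zero locus of $s$. Restriction to $E$ corresponds to push-forward to $E$. This category is idempotent complete, and its Grothendieck group is the equivariant K-group of the classical zero locus.

\item[(A2)] \emph{Support.} The support of a factorization is the set of points where $\Phi=0$ and the fibre is not exact. It is closed and invariant, and it lies in the critical locus. On an affine open set disjoint from the support, the factorization is contractible. The contraction can be chosen equivariant for any reductive subgroup preserving that open set.

\item[(A3)] \emph{Push-forward.} Suppose that a coherent factorization on a quasi-projective variety is locally contractible away from a closed invariant subset $C$. Then it is a direct summand of one whose components are supported on $C$. If $C$ is proper over the target of a map, the push-forward is therefore a direct summand of a coherent factorization. Base change and the projection formula hold.

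\item[(A4)] \emph{Clifford action.} Let $p$ be a point of the support. Differentiating $\partial^2=\Phi$ twice shows that the first derivatives of $\partial$ act on the cohomology of the fibre at $p$, and that they satisfy the Clifford relations for the Hessian of $\Phi$. This action is equivariant for any torus fixing $p$.
\end{itemize}

\end{document}
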